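\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Euclidean perimeters, additive sets and high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the isoperimetric problem in Riemannian products of probability spaces, without any curvature assumption. We show that level sets of sums of functions of one variable are approximate minimizers, with constants that depend neither on the factors nor on their number. This determines the infinite dimensional isoperimetric profile of an arbitrary weighted manifold, at every volume and up to universal factors. We also find the best constant in the dimension free Gaussian isoperimetric inequality for small sets. On the real line the profile is given by an explicit formula.
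\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be a \emph{weighted manifold}. By this we mean a connected Riemannian manifold, complete as a metric space and possibly with a smooth boundary, together with a probability measure whose density is positive and continuous. The perimeter of a Borel set $A\subset X$ is
\[
P(A)=\inf\ \liminf_{j\to\infty}\int|\nabla \phi_j|\,d\mu ,
\]
the infimum running over sequences of Lipschitz functions $\phi_j:X\to[0,1]$ which tend to $\one_A$ in $L_1(\mu)$. For a regular set this is the weighted area of the boundary. It never exceeds the Minkowski content, see \cite{BHmem}. For $t\in[0,1]$, resp.\ $t\in(0,1)$, the isoperimetric profile and the Cheeger constant at scale $t$ are
\[
I_\mu(t)=\inf_{\mu(A)=t}P(A),\qquad H_\mu(t)=\inf_{0<\mu(A)\le t}\frac{P(A)}{\mu(A)} .
\]
A product of weighted manifolds always carries the product measure and the Riemannian product metric, whose distance is the $\ell_2$-combination of the distances of the factors. The above definitions apply to it. Adding a factor can only lower the profile, and one sets
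\[
I_{\mu^\infty}=\inf_{n\ge1}I_{\mu^n},\qquad H_{\mu^\infty}=\inf_{n\ge1}H_{\mu^n}.
\]
Thus $I_{\mu^\infty}$ is the best isoperimetric inequality that holds for all the powers of $\mu$. The problem is to describe it in terms of the single space $(X,\mu)$.

\medskip
Lower bounds are known in many situations. The standard Gaussian measure $\gamma$ satisfies $I_{\gamma^\infty}=I_\gamma$, and $I_\gamma(t)\sim t\sqrt{2\log(1/t)}$ as $t\to0$. More generally, an inequality $I_\mu\ge cI_\gamma$ passes to all powers \cite{Bob97,BM}. After Talagrand's work on the exponential measure \cite{Tal}, Bobkov and Houdr\'e \cite{BH} proved that Cheeger's inequality passes to the powers up to a universal factor. Barthe, Cattiaux and Roberto \cite{BCR06,BCR07} treated intermediate behaviours. E.~Milman \cite{Mil} unified these results: if $J$ is concave and symmetric, and $J/I_\gamma$ is non-decreasing on $(0,\frac12]$ up to a constant factor, then $I_\mu\ge J$ implies $I_{\mu^\infty}\ge cJ$. His proof relies on a comparison with a log-concave measure on the line \cite{Bar,Ros}. Such a comparison retains only a concave minorant of $I_\mu$, and it can miss the order of magnitude of $I_{\mu^\infty}$. For products of two different factors we refer to \cite{CGL,Mor}.

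Recently Yu \cite{Yu1} showed that, under the curvature condition $CD(0,\infty)$, the ratio $I_{\mu^\infty}/I_\gamma$ tends at $0$ to the square root of the log-Sobolev constant. In \cite{Yu2} he computed $I_{\mu^\infty}$ near the points where a concave profile touches a Gaussian minorant. There he singles out the characterization of $I_{\mu^\infty}$ for an \emph{arbitrary} measure $\mu$ as the central open question of the subject.

\medskip
Our purpose is to answer this question up to universal constants at every volume, and with the sharp constant for small volumes on the Gaussian scale. We do not compute the exact value of $I_{\mu^\infty}$ at a fixed volume.

The method comes from the work of Barthe and Huou \cite{BaHu} on the supremum distance. They attach to each volume scale a Beckner-type inequality
\[
\int f\,d\mu-\Big(\int f^a\,d\mu\Big)^{1/a}\le \frac1\lambda\int|\nabla f|\,d\mu ,
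\]
tensorize it with the help of Lata{\l}a and Oleszkiewicz \cite{LO}, and obtain a converse by testing on products. Tensorization produces $\sum_i|\nabla_if|$. This is the norm of the gradient for the supremum distance, but it is too large for the Euclidean one. We keep the left-hand side and replace the right-hand side by an energy which is quadratic for small slopes and linear for large ones. A stopping time then relates the sum of the partial energies to $\int|\nabla f|\,d\mu$.

The paper is organized as follows. Section~\ref{sec:tools} introduces the mixed energy and collects the basic tools. Section~\ref{sec:approx} contains two-sided estimates for arbitrary finite products (Theorem~\ref{th:finite}) and for $I_{\mu^\infty}$ (Theorem~\ref{th:infinite}). Section~\ref{sec:sharp} gives the sharp constant for small sets (Theorem~\ref{th:sharp}). Section~\ref{sec:line} makes the estimate of $I_{\mu^\infty}$ explicit on the real line (Theorem~\ref{th:line}).

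\medskip
We shall use the following notation. We write $u\approx v$ when $u/C\le v\le Cu$ for a universal constant $C$. A \emph{test function} is the square of a bounded Lipschitz function. A \emph{test density} is a test function with $\mu$-integral one, and it is called \emph{positive} if its infimum is positive. We set $\|f\|_a=(\int f^ad\mu)^{1/a}$ and $\Ent(f)=\int f\log(f/\!\int f\,d\mu)\,d\mu$. For Lipschitz $f$ we have the co-area inequality
\[
\int|\nabla f|\,d\mu\ge\int_\R P(\{f>r\})\,dr .
\]
If $\mu(A)=t>0$ and $P(A)<\infty$, then normalizing $\phi_j+1/j$ for an optimal sequence $(\phi_j)$ gives positive test densities $f^{(j)}$ with
\begin{equation}\label{eq:approx}
f^{(j)}\to\frac{\one_A}t\ \text{ in }L_1(\mu),\qquad \limsup_j\ \sup f^{(j)}\le\frac1t,\qquad \int|\nabla f^{(j)}|\,d\mu\to\frac{P(A)}t .
\end{equation}

\section{Beckner functionals and a mixed energy}\label{sec:tools}

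Let $\theta(r)=\min(r,r^2)$, the two-level function familiar from \cite{Tal}. For $\lambda>0$ and a test function $f$, define
\[
\D_\lambda(f)=\int_{\{f>0\}}\theta\Big(\frac{|\nabla f|}{\lambda f}\Big)f\,d\mu
=\int_{\{f>0\}}\min\Big(\frac{|\nabla f|}\lambda,\frac{|\nabla f|^2}{\lambda^2f}\Big)d\mu .
\]
For $K\ge1$ we have $K\theta(r)\le\theta(Kr)\le K^2\theta(r)$. In particular $\D_{\lambda/K}\ge K\D_\lambda$.

For $a<1$ the quantity $\|f\|_a$ measures the size of the set on which a density lives. For instance $\|\one_A/\mu(A)\|_{1/2}=\mu(A)$. The first lemma is a variant of \cite[Lemma 2]{BaHu}, with the same proof.

\begin{lem}\label{lem:level}
Let $F$ be a test density, let $t\in(0,1)$, $\alpha>0$ and $a=1/(1+\alpha)$. Assume that $\eta:=1-t^{-\alpha}\|F\|_a$ is positive. Then some level set $B=\{F>r\}$, $r>0$, satisfies
\[
0<\mu(B)\le t\qquad\text{and}\qquad \frac{P(B)}{\mu(B)}\le\frac1\eta\int|\nabla F|\,d\mu .
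\]
\end{lem}

\begin{proof}
Let $m(r)=\mu(F>r)$ for $r>0$. Minkowski's integral inequality with exponent $1/a$ gives $\int_0^\infty m^{1+\alpha}dr\le\|F\|_a$. Hence $\int_{\{m>t\}}m\,dr\le t^{-\alpha}\|F\|_a$. Since $\int_0^\infty m\,dr=1$, we get $\int_{\{0<m\le t\}}m\,dr\ge\eta$. On the other hand $\int_{\{0<m\le t\}}P(\{F>r\})\,dr\le\int|\nabla F|\,d\mu$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:prod}
Let $g_i$ be test densities on $(X_i,\mu_i)$, let $\mu=\bigotimes_i\mu_i$ and $F(x)=\prod_{i=1}^ng_i(x_i)$. Then
\[
\|F\|_a=\prod_i\|g_i\|_a\qquad\text{and}\qquad\int|\nabla F|\,d\mu\le\lambda\Big(\frac14+\sum_i\D_\lambda(g_i)\Big).
\]
\end{lem}

\begin{proof}
The first assertion is Fubini's theorem. With $r_i=|\nabla g_i|/(\lambda g_i)$ we have, almost everywhere on $\{F>0\}$,
\[
\frac{|\nabla F|}{\lambda F}=\Big(\sum_ir_i^2\Big)^{1/2}\le\Big(\sum_{r_i\le1}r_i^2\Big)^{1/2}+\sum_{r_i>1}r_i\le\frac14+\sum_i\theta(r_i).
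\]
Integrate with respect to $F\,d\mu$.
\end{proof}

For infinite dimensional profiles there is little difference between $I(t)/t$ and $H(t)$. This comes from testing on product sets, as in \cite{Bob97u,BaHu}.

\begin{lem}\label{lem:IH}
For every weighted manifold and every $t\in(0,\frac12]$,
\[
H_{\mu^\infty}(t)\le\frac{I_{\mu^\infty}(t)}t\le H_{\mu^\infty}(t)+2H_{\mu^\infty}(\tfrac12)\le3H_{\mu^\infty}(t).
\]
\end{lem}

\begin{proof}
Write $I=I_{\mu^\infty}$ and $H=H_{\mu^\infty}$, so that $H(t)=\inf_{0<u\le t}I(u)/u$. Only the middle inequality needs a proof. Taking complements and tensor products of approximating functions gives
\[
I(u)=I(1-u),\qquad I(uv)\le uI(v)+vI(u),
\]
and by induction $I(w^k)\le kw^{k-1}I(w)$. Small geodesic balls show that $I$ is bounded on some interval $[0,\delta]$, hence on $[1-\delta,1]$. For a suitable fixed $k$, every point of $[\delta,1]$ is the $k$-th power of a point of $[1-\delta,1]$. So $M=\sup I$ is finite.

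Let $0<u\le\frac12$. Any $w\le\frac12$ can be written $(1-u)w'$ with $w'\le1$, so $I(w)\le(1-u)M+I(u)$. By symmetry $M\le(1-u)M+I(u)$. Therefore $M\le H(\frac12)$.

Now let $0<u\le t$, and let $k$ be the least integer with $v:=1-(1-u)^k\ge t$. Then $v\le t+u\le2t$ and $v\ge ku(1-u)^{k-1}$. Hence $I(v)\le k(1-u)^{k-1}I(u)\le vI(u)/u$, and
\[
I(t)\le vI(t/v)+\frac tvI(v)\le2tM+t\,\frac{I(u)}u .\qedhere
\]
\end{proof}

Our lower bounds are obtained by revealing the coordinates one at a time, as in the usual proofs of tensorization. Let $f$ be a positive test density on a product $(X,\mu)=\prod_{i=1}^n(X_i,\mu_i)$. Let $Y=(Y_1,\dots,Y_n)$ have law $f\mu$, and let $\F_k=\sigma(Y_1,\dots,Y_k)$. Put $f_k=\int f\,d\mu_{k+1}\cdots d\mu_n$, so that $f_0=1$ and $f_n=f$, and
\begin{equation}\label{eq:cond}
g_k=\frac{f_k(Y_1,\dots,Y_{k-1},\,\cdot\,)}{f_{k-1}(Y_1,\dots,Y_{k-1})},\qquad r_k=\frac{|\nabla g_k|}{g_k}(Y_k).
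\end{equation}
Then $g_k$ is an $\F_{k-1}$-measurable positive test density on $X_k$. Given $\F_{k-1}$, the law of $Y_k$ is $g_k\mu_k$. Moreover $\prod_{i\le k}g_i(Y_i)=f_k(Y)$.

\begin{lem}\label{lem:mult}
Let $W_k\ge0$ be $\F_k$-measurable, and assume that $\sum_kW_k^2\le S$ almost surely for a constant $S$. Then
\[
\E\sum_kW_kr_k\le\sqrt S\int|\nabla f|\,d\mu .
\]
\end{lem}

\begin{proof}
View $W_k$ as a function of $x_1,\dots,x_k$, and let $\nabla_k$ be the gradient in the $k$-th variable. Since $|\nabla_kf_k|\le\int|\nabla_kf|\,d\mu_{k+1}\cdots d\mu_n$ almost everywhere,
\[
\E\,W_kr_k=\int W_k|\nabla_kf_k|\,d\mu\le\int W_k|\nabla_kf|\,d\mu .
\]
Sum over $k$, and use the Cauchy--Schwarz inequality and $\sum_k|\nabla_kf|^2=|\nabla f|^2$.
\end{proof}

\section{Approximate isoperimetry in product spaces}\label{sec:approx}

Consider a product $(X,\mu)=\prod_{i=1}^n(X_i,\mu_i)$ of weighted manifolds. We call a subset of $X$ \emph{additive} if it has the form $\{x:\sum_i\varphi_i(x_i)>0\}$ with Borel functions $\varphi_i:X_i\to[-\infty,\infty)$. For $t\in(0,1)$, let $\Lambda(t)$ be the infimum of those $\lambda>0$ for which there are test densities $g_i$ on $X_i$ with
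\begin{equation}\label{eq:Lambda}
\sum_{i=1}^n\D_\lambda(g_i)\le1\qquad\text{and}\qquad\prod_{i=1}^n\|g_i\|_{1/2}\le t .
\end{equation}
Only integrals over the individual factors enter this definition.

\begin{theo}\label{th:finite}
For every product of weighted manifolds and all $0<t<t'<1$,
\[
\Lambda(t')\le\frac{157\,t'}{t'-t}\,H_\mu(t)\qquad\text{and}\qquad H_\mu(t')\le\frac{5\,t'}{4(t'-t)}\,\Lambda(t).
\]
Moreover, for every set $A\subset X$ of positive measure and finite perimeter and every $\eps\in(0,1]$, there is an additive set $B$ such that
\[
0<\mu(B)\le(1+\eps)\mu(A)\qquad\text{and}\qquad\frac{P(B)}{\mu(B)}\le\frac{2400}{\eps^2}\,\frac{P(A)}{\mu(A)} .
\]
\end{theo}

For the powers of one space, the answer takes the form of a single inequality for each volume. For $t\in(0,\frac12]$ and $q\in(0,1]$ put
\[
L(q)=\log\frac eq,\qquad \beta_t(q)=\min\Big(1,\frac{L(q)}{L(t)}\Big),\qquad a(t)=\frac{L(t)}{1+L(t)} .
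\]
The function $\beta_t$ is non-increasing and at least $1/L(t)$. The function $q\mapsto q\beta_t(q)$, extended by $0$ at $0$, is concave and non-decreasing.

Let $\mathsf B_\mu(t)$ be the supremum of those $\lambda>0$ for which every test function on $X$ satisfies the mixed Beckner inequality
\begin{equation}\label{eq:beckner}
\int f\,d\mu-\|f\|_{a(t)}\le\D_\lambda(f).
\end{equation}
Let $\mathsf C_\mu(t)$ be the supremum of those $\lambda>0$ for which every Lipschitz function $v:X\to[0,1]$ with $\mu(v>0)\le\frac12$ satisfies the capacity inequality
\begin{equation}\label{eq:cap}
q\beta_t(q)\le\int\theta\Big(\frac{|\nabla v|}\lambda\Big)d\mu,\qquad\text{where }q=\mu(v=1).
\end{equation}
The supremum of the empty set is $0$.

\begin{theo}\label{th:infinite}
For every weighted manifold $(X,\mu)$ and every $t\in(0,\frac12]$,
\[
I_{\mu^\infty}(t)\approx t\,\mathsf B_\mu(t)\approx t\,\mathsf C_\mu(t).
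\]
\end{theo}

\begin{rem}
With the linear branch of $\theta$ alone, \eqref{eq:beckner} is the inequality of \cite{BaHu}. With the quadratic branch alone, it is the inequality of \cite{LO,BCR06}, which was known to control isoperimetry under curvature assumptions \cite{BCR06,Mil}. Theorem~\ref{th:infinite} says that the minimum of the two integrands is necessary and sufficient on every space. Milman's theorem is a consequence, see Remark~\ref{rem:milman}.
\end{rem}

\subsection{Proof of Theorem~\ref{th:finite}}

We shall freeze the conditional densities \eqref{eq:cond} along one trajectory of $Y$ and use their product as a competitor. This is the idea of decoupling by tangent sequences \cite{KW}. Decoupling alone does not control the volume precisely enough, so we first localize each density near one of its values.

Let $\psi(u)=\cos^2(\pi u/2)$ for $|u|\le1$, and $\psi(u)=0$ otherwise. This is a probability density, $\sqrt\psi$ is Lipschitz, and $\int_{-1}^1\psi'^2/\psi=\pi^2$. For a positive test density $g$ on a weighted manifold $(X,\mu)$ and $z\in\R$, set
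\[
g^{[z]}=\frac{g^2\,\psi(\log g-z)}{\int g^2\,\psi(\log g-z)\,d\mu}.
\]
This is a test density whenever the denominator is not zero.

\begin{lem}\label{lem:loc}
Let $Y$ have law $g\mu$, let $U$ be independent of $Y$ with density $\psi$, and let $Z=\log g(Y)-U$. Then $g^{[Z]}$ is almost surely well defined, and for every $\lambda>0$,
\[
\E\big[g(Y)\,\|g^{[Z]}\|_{1/2}\big]\le1,\qquad \E\,\D_\lambda(g^{[Z]})\le110\,\D_\lambda(g).
\]
\end{lem}

\begin{proof}
Write $\psi_z=\psi(\log g-z)$, $p(z)=\int g\psi_z\,d\mu$ and $q(z)=\int g^2\psi_z\,d\mu$. The law of $(Y,Z)$ is $g\psi_z\,d\mu\,dz$. So $Z$ has density $p$, and $q>0$ wherever $p>0$. Since $\int g\,d\mu=1$, the Cauchy--Schwarz inequality gives
\[
\|g^{[z]}\|_{1/2}=\frac{\big(\int g\sqrt{\psi_z}\,d\mu\big)^2}{q(z)}\le\frac{p(z)}{q(z)} .
\]
Hence $\E[g(Y)\|g^{[Z]}\|_{1/2}]=\int q(z)\|g^{[z]}\|_{1/2}\,dz\le\int p(z)\,dz=1$.

On $\{\psi_z>0\}$ we have $e^{z-1}\le g\le e^{z+1}$. Thus $q(z)\ge e^{z-1}p(z)$, and $p(z)g^{[z]}\le e^2g\psi_z$. On the same set,
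\[
|\nabla\log g^{[z]}|=\Big|2+\frac{\psi'}\psi(\log g-z)\Big|\,|\nabla\log g| .
\]
We use $\theta(br)\le(1+b^2)\theta(r)$ for $b\ge0$ and integrate in $z$ first:
\[
\int p(z)\,\D_\lambda(g^{[z]})\,dz\le e^2\,\D_\lambda(g)\int_{-1}^1\Big(1+\Big(2+\frac{\psi'}\psi\Big)^2\Big)\psi\,du=e^2(5+\pi^2)\,\D_\lambda(g).
\]
Finally $e^2(5+\pi^2)<110$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Assume that \eqref{eq:Lambda} holds, and let $F=\prod_ig_i(x_i)$. By Lemma~\ref{lem:prod}, $\|F\|_{1/2}\le t$ and $\int|\nabla F|\,d\mu\le5\lambda/4$. The level sets of $F$ are additive. So Lemma~\ref{lem:level} with $\alpha=1$ provides an additive set $B$ with
\begin{equation}\label{eq:B}
0<\mu(B)\le t',\qquad\frac{P(B)}{\mu(B)}\le\frac{5\,t'}{4(t'-t)}\,\lambda .
\end{equation}
This proves the second inequality of the theorem.

For the first one, let $A$ have finite perimeter and measure $t<t'$. Then $P(A)>0$, since $X$ is connected. We claim that for
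\begin{equation}\label{eq:lambda}
\lambda=\frac{157\,t'}{t'-t}\,\frac{P(A)}t
\end{equation}
there are test densities satisfying \eqref{eq:Lambda} with $t'$ in place of $t$. This is enough, because $t'/(t'-t)$ increases with $t$.

Let $f$ be a positive test density on $X$, and use the notation \eqref{eq:cond}. Let $U_1,\dots,U_n$ be independent variables with density $\psi$, independent of $Y$. Put
\[
G_k=g_k^{[Z_k]},\qquad Z_k=\log g_k(Y_k)-U_k,\qquad\Pi=\prod_k\|G_k\|_{1/2} .
\]
Lemma~\ref{lem:loc} applies to the $k$-th factor conditionally on $(Y_i,U_i)_{i<k}$. Since $f(Y)=\prod_kg_k(Y_k)$, successive conditioning gives $\E[f(Y)\Pi]\le1$. Consequently, for every $c>0$,
\begin{equation}\label{eq:vol}
\Pp(\Pi>t')\le\int_{\{f<c\}}f\,d\mu+\frac1{ct'} .
\end{equation}

Next we bound the energy. Let $\chi_k$ be the indicator of the event $\{\sum_{i<k}\min(1,r_i/\lambda)^2\le1\}$, which belongs to $\F_{k-1}$. Let $W_k=\chi_k\min(1,r_k/\lambda)$. Then $\sum_kW_k^2\le2$ and $W_kr_k=\lambda\chi_k\theta(r_k/\lambda)$. By Lemma~\ref{lem:mult},
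\[
\eta:=\E\sum_k\chi_k\,\theta(r_k/\lambda)\le\frac{\sqrt2}\lambda\int|\nabla f|\,d\mu .
\]
If some $\chi_k$ vanishes, then $\sum_iW_i^2>1$. As $W_i^2\le\chi_i\theta(r_i/\lambda)$, this has probability at most $\eta$. Moreover $\E[\theta(r_k/\lambda)\mid\F_{k-1}]=\D_\lambda(g_k)$, so Lemma~\ref{lem:loc} gives
\[
\E\sum_k\chi_k\D_\lambda(G_k)\le110\,\E\sum_k\chi_k\D_\lambda(g_k)=110\,\eta .
\]
Markov's inequality now yields
\begin{equation}\label{eq:energy}
\Pp\Big(\sum_k\D_\lambda(G_k)>1\Big)\le111\,\eta\le\frac{111\sqrt2}\lambda\int|\nabla f|\,d\mu .
\end{equation}

Take $f=f^{(j)}$ as in \eqref{eq:approx}, and $c<1/t$. As $j\to\infty$, the sum of the right-hand sides of \eqref{eq:vol} and \eqref{eq:energy} tends to
\[
\frac1{ct'}+\frac{111\sqrt2}{157}\Big(1-\frac t{t'}\Big).
\]
Since $111\sqrt2<157$, this is less than $1$ when $c$ is close to $1/t$. So for large $j$, some realization of $(G_1,\dots,G_n)$ satisfies $\Pi\le t'$ and $\sum_k\D_\lambda(G_k)\le1$. The claim is proved.

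It remains to prove the last assertion. Let $t=\mu(A)$. If $(1+\eps)t\ge1$, take $B=X$. Otherwise apply the claim with $t'=(1+\eps/2)t$, and then \eqref{eq:B} with the pair of volumes $(1+\eps/2)t<(1+\eps)t$. The resulting constant is at most $\frac{157\cdot3}\eps\cdot\frac5\eps\le2400\,\eps^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:infinite}}

Fix $t\in(0,\frac12]$, and write $\beta=\beta_t$, $\alpha=1/L(t)$ and $a=a(t)=1/(1+\alpha)$. The passage between capacities and Beckner functionals follows the lines of Maz'ya \cite{Maz} and of \cite{BR,BCR06}. We have to check that it is compatible with the mixed energy.

\begin{lem}\label{lem:nash}
If \eqref{eq:cap} holds for some $\lambda>0$, then every test density $g$ satisfies
\[
\D_\lambda(g)\ge\frac1{192}\min\Big(1,\frac{\log(1/V)}{L(t)}\Big),\qquad\text{where }V=\|g\|_{1/2}.
\]
\end{lem}

\begin{proof}
For a bounded Lipschitz function $w\ge0$ let
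\[
\mathcal E(w)=\int\min\Big(\frac{w|\nabla w|}\lambda,\frac{|\nabla w|^2}{\lambda^2}\Big)d\mu .
\]
We first show that
\begin{equation}\label{eq:FK}
\mu(w>0)\le p\le\tfrac12\quad\Longrightarrow\quad\beta(p)\int w^2\,d\mu\le16\,\mathcal E(w).
\end{equation}
Apply \eqref{eq:cap} to $\min(1,(2^{-k}w-1)_+)$ for $k\in\mathbb Z$, and multiply by $4^k$. Since $4^k\theta(2^{-k}r)=\min(2^kr,r^2)$, we get
\[
\beta(p)\,4^k\mu(w\ge2^{k+1})\le\int_{\{2^k<w<2^{k+1}\}}\min\Big(\frac{w|\nabla w|}\lambda,\frac{|\nabla w|^2}{\lambda^2}\Big)d\mu .
\]
Summing over $k$ gives \eqref{eq:FK}, because $\sum_k4^k\one_{\{w\ge2^{k+1}\}}\ge w^2/16$.

Let $u=\sqrt g$. Then $\int u^2d\mu=1$, $\int u\,d\mu=\sqrt V$ and $\mathcal E(u)\le\D_\lambda(g)$.

\emph{First case: $V\le1/8$.} Let $b=1/(4\sqrt V)$ and $w=(u-b)_+$. We have $\mu(w>0)\le4V$ and $\mathcal E(w)\le\mathcal E(u)$. Also $\int w^2d\mu\ge\int(u^2-2bu)\,d\mu=\frac12$. So \eqref{eq:FK} gives $\D_\lambda(g)\ge\beta(4V)/32$. We conclude with $L(4V)\ge\frac12\log(1/V)$.

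\emph{Second case: $V>1/8$.} Let $m$ be a median of $u$, and let $w_1=(u-m)_+$ and $w_2=\min((m-u)_+,m/2)$. Each of these functions vanishes on a set of measure at least $\frac12$. Their gradients are carried by the disjoint sets $\{u>m\}$ and $\{m/2<u<m\}$, on which $w_1\le u$ and $w_2\le u$ respectively. Hence $\mathcal E(w_1)+\mathcal E(w_2)\le\mathcal E(u)$. As $1-V$ is the variance of $u$, \eqref{eq:FK} gives
\[
1-V\le\int(u-m)^2d\mu\le\int(w_1^2+4w_2^2)\,d\mu\le64\,L(t)\,\D_\lambda(g).
\]
We conclude with $\log(1/V)\le3(1-V)$, which holds on $[\frac18,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:infinite}]
By Lemma~\ref{lem:IH} it suffices to prove that
\[
H_{\mu^\infty}(t)\le6\,\mathsf B_\mu(t),\qquad\mathsf B_\mu(t)\le16\,\mathsf C_\mu(t),\qquad\mathsf C_\mu(t)\le10^6H_{\mu^\infty}(t).
\]

Let $\lambda>\mathsf B_\mu(t)$. By homogeneity some test density $g$ satisfies $\D_\lambda(g)<d:=1-\|g\|_a$. Let $N=\lceil2/d\rceil$, so that $2\le Nd\le3$, and let $F=g^{\otimes N}$. Lemma~\ref{lem:prod} gives $\|F\|_a\le e^{-2}$ and $\int|\nabla F|\,d\mu^N\le13\lambda/4$. Since $t^{-\alpha}\le e$, Lemma~\ref{lem:level} gives $H_{\mu^N}(t)\le\frac{13}4(1-e^{-1})^{-1}\lambda\le6\lambda$. This proves the first inequality.

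Assume now that \eqref{eq:beckner} holds for $\lambda$, and let $v$ and $q>0$ be as in \eqref{eq:cap}. Let $f=v^2$ and $y=1/(2q)\ge1$. On $S=\{v>0\}$, define $\phi=(1+y)^{-\alpha}$ where $v=1$, and $\phi=1$ elsewhere. Then $\int_S\phi^{-1/\alpha}d\mu=\mu(S)+\frac12\le1$. By H\"older's inequality,
\[
\|f\|_a\le\Big(\int_Sf\phi\,d\mu\Big)\Big(\int_S\phi^{-1/\alpha}d\mu\Big)^\alpha\le\int f\,d\mu-q\big(1-(1+y)^{-\alpha}\big).
\]
We have $L(q)=\log(2ey)\le3\log(1+y)$, and $1-e^{-z/3}\ge\frac14\min(1,z)$ for $z\ge0$. Therefore
\[
\tfrac14\,q\beta(q)\le\int f\,d\mu-\|f\|_a\le\D_\lambda(v^2)\le4\int\theta(|\nabla v|/\lambda)\,d\mu .
\]
So \eqref{eq:cap} holds with $\lambda/16$ in place of $\lambda$. This is the second inequality.

Finally assume that \eqref{eq:cap} holds for $\lambda$. Let $g_1,\dots,g_n$ be test densities with $\prod_i\|g_i\|_{1/2}\le3t/2$. Then $\sum_i\log(1/\|g_i\|_{1/2})\ge\log(2/(3t))\ge L(t)/6$. By Lemma~\ref{lem:nash}, $\sum_i\D_\lambda(g_i)\ge1/1152$. Hence $\sum_i\D_{\lambda'}(g_i)>1$ whenever $\lambda'<\lambda/1152$. This means that $\Lambda(3t/2)\ge\lambda/1152$ for the product $X^n$. Theorem~\ref{th:finite} gives $\lambda\le1152\cdot471\,H_{\mu^n}(t)$ for every $n$, which proves the third inequality.
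\end{proof}

\begin{rem}\label{rem:milman}
Suppose that $I_\mu(q)\ge\lambda q\sqrt{\beta(q)}$ for all $q\le\frac12$. For $w$ as in \eqref{eq:FK}, put $\delta=\sqrt{\beta(p)}\le1$. The co-area inequality gives $2\int w|\nabla w|\,d\mu\ge\lambda\delta\int w^2d\mu$. Since $\min(wr,r^2)\ge\delta wr-\delta^2w^2/4$, inequality \eqref{eq:FK} follows. The rest of the proof of the lower bound uses only \eqref{eq:FK}. Thus, with a universal constant $c>0$,
\begin{equation}\label{eq:profileonly}
I_{\mu^\infty}(t)\ge c\,t\inf_{0<q\le1/2}\frac{I_\mu(q)}{q\sqrt{\beta_t(q)}} .
\end{equation}
This contains the tensorization theorem of \cite{Mil} recalled in the introduction. Remark~\ref{rem:ex} shows that \eqref{eq:profileonly} can be off by an unbounded factor.
\end{rem}

\section{A sharp inequality for small sets}\label{sec:sharp}

Let $\rho\ge0$ be the log-Sobolev constant of $(X,\mu)$, that is, the largest number such that
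\[
2\rho\,\Ent(g)\le\int\frac{|\nabla g|^2}g\,d\mu
\]
for all positive test densities. Let $\kappa=\liminf_{t\to0}I_\mu(t)/I_\gamma(t)\in[0,\infty]$.

\begin{theo}\label{th:sharp}
For every weighted manifold $(X,\mu)$,
\[
\liminf_{t\to0}\frac{I_{\mu^\infty}(t)}{I_\gamma(t)}=\min(\kappa,\sqrt\rho)\qquad\text{and}\qquad\limsup_{t\to0}\frac{I_{\mu^\infty}(t)}{I_\gamma(t)}\le\sqrt\rho .
\]
In particular, $I_{\mu^\infty}/I_\gamma$ tends to $\sqrt\rho$ at $0$ if and only if $\kappa\ge\sqrt\rho$.
\end{theo}

\begin{rem}
Under $CD(0,\infty)$, the convergence to $\sqrt\rho$ is the theorem of Yu \cite{Yu1}. Our upper bound uses the same kind of product competitors. His lower bound rests on a growth estimate for the neighbourhoods of an isoperimetric minimizer, which uses the curvature condition.

If $X$ is compact of dimension $d$, then $I_\mu(t)\ge ct^{1-1/d}$ near $0$, so $\kappa=\infty$. Hence the limit is $\sqrt\rho$ for every compact weighted manifold, for instance for hyperbolic surfaces and for smooth non-convex domains. In general the limit need not exist, see Remark~\ref{rem:ex}.
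\end{rem}

\subsection{Estimates on one factor}

We shall apply Lemma~\ref{lem:mult} with multipliers $W_k$ whose squares follow the increments of $\log f_k(Y)$. They are built in the next two lemmas. Let $h(u)=u\log u-u+1\ge0$, so that $\Ent(g)=\int h(g)\,d\mu$ for a density $g$.

\begin{lem}\label{lem:compact}
Assume that $H_\mu(t)\to\infty$ as $t\to0$. Let $0<c<\sqrt{2\rho}$ and $b>1$. There is $K_0$ such that, for every non-constant positive test density $g\le b$, some Borel function $W:X\to[0,K_0]$ satisfies
\[
\int W^2g\,d\mu<\Ent(g)\qquad\text{and}\qquad\int W|\nabla g|\,d\mu>c\,\Ent(g).
\]
\end{lem}

\begin{proof}
Suppose that for every integer $j$ the conclusion with $K_0=j$ fails for some $g_j$. Put $E_j=\Ent(g_j)\in(0,\log b]$ and $v_j=(g_j-1)/\sqrt{E_j}$. Then
\begin{equation}\label{eq:fail}
\int W|\nabla v_j|\,d\mu\le c\qquad\text{whenever }0\le\sqrt{E_j}\,W\le j\text{ and }\int W^2g_j\,d\mu\le1 .
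\end{equation}
On $[0,b]$ we have $(u-1)^2/(2b)\le h(u)\le(u-1)^2$, so $\int v_j^2\,d\mu\le2b$. For large $j$, the choices $W=1$ and $W=|v_j|/(\sqrt2\,b)$ give
\[
\int|\nabla v_j|\,d\mu\le c,\qquad\int|\nabla(v_j^2)|\,d\mu\le3bc .
\]
For $r>2b$ we have $\mu(v_j^2>r)\le2b/r$. The co-area inequality then gives
\[
H_\mu(2b/r)\int(v_j^2-r)_+\,d\mu\le3bc .
\]
So the functions $v_j^2$ are uniformly integrable. By Rellich's theorem on compact subsets of the interior, we may assume that $v_j\to v$ almost everywhere, hence in $L_2(\mu)$. We may also assume that $E_j\to E\ge0$. Then $g_j\to g:=1+\sqrt E\,v$ boundedly almost everywhere.

Write $d\mu=\omega\,d\mathrm{vol}$. Let $\zeta$ be a smooth vector field with compact support in the interior, and let $\xi=\zeta/\omega$. For $\delta>0$ and large $j$, we may use $W=|\xi|\,(\delta+\int|\xi|^2g_j\,d\mu)^{-1/2}$ in \eqref{eq:fail}. Integrating by parts, and letting $j\to\infty$ and then $\delta\to0$, we obtain
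\[
\Big|\int v\operatorname{div}\zeta\,d\mathrm{vol}\Big|\le c\Big(\int|\xi|^2g\,d\mu\Big)^{1/2}.
\]
By the Riesz representation theorem, $v$ has a weak gradient $\nabla v=g\,\Xi$ with $\int|\Xi|^2g\,d\mu\le c^2$. In particular $v\in W^{1,2}(\mu)$. Bounded Lipschitz functions are dense in this space, because $X$ is complete, its boundary is smooth, and $\omega$ is positive and continuous. So the log-Sobolev inequality extends to the functions of $W^{1,2}(\mu)$ that are bounded above and away from zero. Its linearization, the Poincar\'e inequality with constant $\rho$, extends to all of $W^{1,2}(\mu)$.

If $E>0$, then $\Ent(g)=E$. For $\delta>0$,
\[
2\rho\,\Ent(g+\delta)\le\int\frac{|\nabla g|^2}{g+\delta}\,d\mu\le E\int|\Xi|^2g\,d\mu\le Ec^2 .
\]
Letting $\delta\to0$ gives $2\rho\le c^2$.

If $E=0$, then $g=1$. The functions $h(g_j)/E_j$ have integral $1$, are at most $v_j^2$, and tend to $v^2/2$ almost everywhere. Hence $\int v^2d\mu=2$. Also $\int v\,d\mu=0$, so the Poincar\'e inequality gives $2\rho\le\int|\nabla v|^2d\mu\le c^2$.

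Both cases contradict the choice of $c$.
\end{proof}

\begin{lem}\label{lem:W}
Let $0<c<\sqrt2\min(\kappa,\sqrt\rho)$ and $\eps\in(0,1)$. There is $K$ such that, for every positive test density $g$, some Borel function $W\ge0$ satisfies
\begin{enumerate}[label=(\roman*)]
\item $\int W^2g\,d\mu\le(1+\eps)\Ent(g)$,
\item $\int W|\nabla g|\,d\mu\ge(1-\eps)\,c\,\Ent(g)$,
\item $W^2\le K+(\log g)_+$ and $\int(W^2-\log g)^2g\,d\mu\le K\Ent(g)$.
\end{enumerate}
If $g$ depends measurably on a parameter, $W$ can be chosen to do so as well.
\end{lem}

\begin{proof}
Fix an integer $N\ge7/\eps$ such that $I_\mu(q)\ge cq\sqrt{\log(1/q)}$ for $0<q\le e^{-N}$. Let $K_0$ be given by Lemma~\ref{lem:compact} for the upper bound $Ne^{2N}$. Put $E=\Ent(g)$. As $h'=\log$,
\[
\int_0^\infty re^r\mu(g>e^r)\,dr=\int_{\{g>1\}}h(g)\,d\mu\le E .
\]
If $R\ge2$ and $r\in[R-1,R]$, then $Re^R\mu(g>e^R)\le6re^r\mu(g>e^r)$. So there is an integer $R\in(N,2N]$ such that $b=e^R$ satisfies $Rb\,\mu(g>b)\le6E/N$. Set
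\[
g_0=\min(g,b),\quad m=1-\int g_0\,d\mu,\quad E_0=\Ent(g_0),\quad E_1=\int_b^\infty\mu(g>u)\log u\,du .
\]
Then $E=E_0+E_1+h(1-m)$ and $0\le h(1-m)\le m\le E_1/R\le E/N$. Thus
\begin{equation}\label{eq:split}
(1-1/N)E\le E_0+E_1\le E .
\end{equation}

On $\{g>b\}$ we take $W=\sqrt{\log g}$. Then
\[
\int_{\{g>b\}}W^2g\,d\mu=E_1+m+Rb\,\mu(g>b)\le E_1+7E/N .
\]
For $u\ge b$ we have $\mu(g>u)\le1/u\le e^{-N}$, hence $P(\{g>u\})\ge c\,\mu(g>u)\sqrt{\log u}$. Apply the co-area inequality to $\Phi(g)$, where $\Phi'(u)=\sqrt{\log u}\,\one_{\{u>b\}}$. It gives
\[
\int_{\{g>b\}}W|\nabla g|\,d\mu\ge\int_b^\infty\sqrt{\log u}\;P(\{g>u\})\,du\ge cE_1 .
\]

On $\{g\le b\}$ we take $W=W_0$, defined as follows. If $1-m\ge1/N$ and $E_0>0$, apply Lemma~\ref{lem:compact} to $g_0/(1-m)\le Ne^{2N}$. We get $0\le W_0\le K_0$ with
\[
\int W_0^2g_0\,d\mu<E_0,\qquad\int W_0|\nabla g_0|\,d\mu>cE_0 .
\]
Otherwise let $W_0=0$. In that case $E_0\le6E/N$. Indeed, if $1-m<1/N$, then $E_0\le(1-m)\log\frac b{1-m}\le3$ while $E\ge Rm\ge N/2$.

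Since $\nabla g_0=0$ almost everywhere on $\{g\ge b\}$, the two parts add up. With \eqref{eq:split} they give (i) and (ii).

The first bound in (iii) is clear. For the second, $W^2-\log g$ vanishes on $\{g>b\}$. Elsewhere its square is at most $2K_0^2W_0^2+2\log^2g$. It remains to note that $u\log^2u\le C_Nh(u)$ on $(0,e^{2N}]$.

To make the choice measurable, take the least admissible $R$. Take for $W_0$ the first suitable term of a fixed sequence which is $L_1(\mu)$-dense among functions with values in $[0,K_0]$. Such a term exists because the inequalities for $W_0$ are strict.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

\emph{Upper bounds.} Let $g$ be a non-constant positive test density, and put $E=\Ent(g)$ and $\mathcal I=\int|\nabla g|^2/g\,d\mu$. Let $\eps\in(0,\frac12)$. With $a=1/(1+\alpha)$ we have $\log\|g\|_a\sim-\alpha E$ as $\alpha\to0$. Fix $\alpha>0$ such that $\|g\|_a\le e^{-\alpha(1-\eps)E}$.

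For $t=e^{-s}$, let $N=\lceil s/((1-2\eps)E)\rceil$ and $F=g^{\otimes N}$. Then $t^{-\alpha}\|F\|_a\to0$ as $t\to0$. By the Cauchy--Schwarz inequality, $\int|\nabla F|\,d\mu^N\le\sqrt{N\mathcal I}$. Lemmas~\ref{lem:level} and~\ref{lem:IH} give
\[
\limsup_{t\to0}\frac{I_{\mu^\infty}(t)}{t\sqrt{2\log(1/t)}}\le\sqrt{\frac{\mathcal I}{2(1-2\eps)E}} .
\]
Optimizing over $\eps$ and $g$ bounds the upper limit by $\sqrt\rho$. The lower limit is at most $\kappa$ because $I_{\mu^\infty}\le I_\mu$.

\medskip
\emph{Lower bound.} We may assume that $\kappa,\rho>0$. Let $c$, $\eps$ and $K$ be as in Lemma~\ref{lem:W}. Let $A\subset X^n$ have measure $t$ and finite perimeter, and put $S=\log(e/t)$. Take $f=f^{(j)}$ as in \eqref{eq:approx}, with $j$ so large that $f\le e^S$ and $\Ent(f)\ge S-2$.

We use the notation \eqref{eq:cond}. Let $W_k$ be the value at $Y_k$ of the function that Lemma~\ref{lem:W} associates with $g_k$. Put
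\[
\ell_k=\log g_k(Y_k),\qquad E_k=\Ent(g_k)=\E[\ell_k\mid\F_{k-1}],\qquad D_k=W_k^2-\ell_k .
\]
Let $\tau$ be the first $k$ such that $\sum_{i\le k}D_i>\sqrt\eps\,S$, and $\tau=n$ if there is none. By (iii),
\[
\sum_{k\le\tau}W_k^2\le\sqrt\eps\,S+\log f_{\tau-1}(Y)+K+(\ell_\tau)_+\le(1+\sqrt\eps)S+K .
\]
Here we used that $\log f_{\tau-1}(Y)+(\ell_\tau)_+$ is the maximum of $\log f_{\tau-1}(Y)$ and $\log f_\tau(Y)$, and both are at most $S$. Since $\{\tau\ge k\}\in\F_{k-1}$, Lemma~\ref{lem:mult} and (ii) give
\begin{equation}\label{eq:main}
\sqrt{(1+\sqrt\eps)S+K}\int|\nabla f|\,d\mu^n\ge(1-\eps)\,c\;\E\sum_{k\le\tau}E_k=(1-\eps)\,c\;\E\log f_\tau(Y).
\end{equation}

We now show that early stopping is unlikely. By (i) and (iii),
\[
\E[D_k\mid\F_{k-1}]\le\eps E_k,\qquad\E[D_k^2\mid\F_{k-1}]\le KE_k,\qquad\E\sum_kE_k=\Ent(f)\le S .
\]
If $\tau<n$, then either $\eps\sum_kE_k$ or the maximum of the martingale $\sum_{i\le k}(D_i-\E[D_i\mid\F_{i-1}])$ exceeds $\sqrt\eps\,S/2$. By the inequalities of Markov and Kolmogorov,
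\[
\Pp(\tau<n)\le2\sqrt\eps+\frac{4K}{\eps S}\le3\sqrt\eps
\]
as soon as $t$ is small enough in terms of $\eps$ and $K$.

The event $\{\tau=k\}$ depends only on the first $k$ coordinates. Hence
\[
\E(\log f_\tau(Y))_-=\int f_\tau(\log f_\tau)_-\,d\mu^n\le1 .
\]
Since $f_\tau=f$ when $\tau=n$, and $\log f\le S$,
\[
\E\log f_\tau(Y)\ge\Ent(f)-S\,\Pp(\tau<n)-1\ge(1-3\sqrt\eps)S-3 .
\]
Insert this in \eqref{eq:main} and let $j\to\infty$:
\[
\frac{P(A)}t\ge(1-\eps)\,c\;\frac{(1-3\sqrt\eps)S-3}{\sqrt{(1+\sqrt\eps)S+K}} .
\]
The right-hand side depends neither on $n$ nor on $A$. Recall that $I_\gamma(t)\sim t\sqrt{2S}$. We let $t\to0$, then $\eps\to0$, and finally $c\to\sqrt2\min(\kappa,\sqrt\rho)$. \qed

\section{An application to measures on the real line}\label{sec:line}

Let $X\subset\R$ be a closed interval, possibly unbounded, and let $d\mu=\omega(x)\,dx$ with $\omega$ positive and continuous. Let $m$ be the median of $\mu$. For $x$ in the interior of $X$ set
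\[
T(x)=\min\big(\mu((-\infty,x]),\,\mu([x,\infty))\big),\qquad R(x)=\Big|\int_m^x\frac{dy}{\omega(y)}\Big| .
\]
Here the mixed capacity is comparable to the smaller of the $L_1$ and $L_2$ capacities, and Theorem~\ref{th:infinite} becomes explicit. No symmetry or convexity is assumed.

\begin{theo}\label{th:line}
For every $t\in(0,\frac12]$ we have $I_{\mu^\infty}(t)\approx t\,M(t)$, where
\[
M(t)=\inf_x\ \min\left\{\frac{\omega(x)}{T(x)\,\beta_t(T(x))}\ ,\ \frac1{\sqrt{R(x)\,T(x)\,\beta_t(T(x))}}\right\}.
\]
\end{theo}

The first term corresponds to products of half-lines, which govern the case of the supremum distance \cite{BaHu}. The second is a quantity of Muckenhoupt type \cite{Muc,BR}, and corresponds to sums of many smooth functions.

\begin{proof}
Write $\Theta(q)=q\beta_t(q)$. We show that $M(t)/16\le\mathsf C_\mu(t)\le M(t)$.

Assume that \eqref{eq:cap} holds for $\lambda$, and let $x>m$. Testing it on approximations of $\one_{[x,\infty)}$, and using $\theta(r)\le r$, gives $\Theta(T(x))\le\omega(x)/\lambda$. Testing it on $v(y)=\one_{\{y\ge m\}}R(\min(y,x))/R(x)$, and using $\theta(r)\le r^2$, gives $\Theta(T(x))\le1/(\lambda^2R(x))$. The case $x<m$ is symmetric, and $x=m$ follows by continuity. So $\lambda\le M(t)$.

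Conversely, assume that $\lambda:=M(t)>0$. Let $v:X\to[0,1]$ be Lipschitz with $v(m)=0$. Suppose that $q_+=\mu(\{v=1\}\cap(m,\infty))$ is positive, and let $x>m$ be the first point where $v=1$. Then $q_+\le T(x)\le T(y)$ for $y\in[m,x]$, and $\int_m^x|v'|\,dy\ge1$.

If the set $\{|v'|>\lambda\}$ contributes at least $\frac12$ to this integral, then
\[
\int_m^x\theta(|v'|/\lambda)\,d\mu\ge\frac1{2\lambda}\min_{[m,x]}\omega\ge\frac12\,\Theta(q_+).
\]
Otherwise its complement contributes at least $\frac12$, and the Cauchy--Schwarz inequality gives
\[
\int_m^x\theta(|v'|/\lambda)\,d\mu\ge\frac1{4\lambda^2R(x)}\ge\frac14\,\Theta(q_+).
\]
The same argument applies to the left of $m$. Since $\Theta$ is subadditive,
\begin{equation}\label{eq:anchored}
\int\theta(|v'|/\lambda)\,d\mu\ge\tfrac14\,\Theta\big(\mu(v=1)\big)\qquad\text{whenever }v(m)=0 .
\end{equation}

Now let $v$ be as in \eqref{eq:cap}. If $v(m)\le\frac12$, apply \eqref{eq:anchored} to $(2v-1)_+$. If $v(m)>\frac12$, apply it to $(1-2v)_+$, which equals $1$ on a set of measure at least $\frac12$. In both cases $\theta(2r)\le4\theta(r)$ gives $\int\theta(|v'|/\lambda)\,d\mu\ge\Theta(\mu(v=1))/16$. So \eqref{eq:cap} holds with $\lambda/16$.
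\end{proof}

\begin{rem}\label{rem:ex}
For the supremum distance, Barthe and Huou \cite{BaHu} proved under a regularity assumption that $I_{\mu^\infty}(t)/(t\log(1/t))$ is always non-decreasing up to a constant factor. One might expect Milman's condition to be necessary in the same way for the Euclidean distance. It is not.

For $j\ge2$ let $L_j=(j!)^4$, and define $q_j$ by $L(q_j)=L_j$. Let $J$ be a continuous function on $(0,\frac12]$ which equals $q\sqrt{L(q)}$ outside small disjoint neighbourhoods $N_j$ of the points $q_j$. On $N_j$ we require
\[
j^{-1}q\sqrt{L(q)}\le J(q)\le q\sqrt{L(q)},
\]
with equality on the left at $q_j$. We choose $N_j$ so short that $\int_{N_j}J^{-2}dq\le2^{-j}$, and that $L_j/2\le L\le2L_j$ on $N_j$. Let $\mu$ be the even measure on $\R$ with $\omega(x)=J(T(x))$, see \cite{BHmem}.

Then $R=\int_T^{1/2}J^{-2}dq\le C/(TL(T))$. So the second term in $M(t)$ is at least $c\sqrt{L(t)}$ for all $x$. The first term is at least $\sqrt{L(t)}$ when $T(x)\notin\bigcup_iN_i$. When $T(x)\in N_i$, it is at least $c\,i^{-1}\sqrt{L_i}\,\max(1,L(t)/L_i)$. It follows that
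\[
M(t)\le j^{-1}\sqrt{L(t)}\quad\text{if }t=q_j,\qquad\quad M(t)\ge c\sqrt{L(t)}\quad\text{if }L(t)=j^2L_j .
\]
By Theorem~\ref{th:line}, the ratio $I_{\mu^\infty}/I_\gamma$ has lower limit $0$ and a positive upper limit at $0$. It is therefore not equivalent to any non-decreasing function. By Theorem~\ref{th:sharp}, this measure has $\kappa=0$ and $\rho>0$. Finally, when $L(t)=j^2L_j$, the choice $q=q_j$ shows that the right-hand side of \eqref{eq:profileonly} is at most $C\,I_{\mu^\infty}(t)/j$.
\end{rem}

\end{document}
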